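\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lie}{\operatorname{Lie}}

\title{Lie symmetries of second order PDE systems and CR manifolds:
an elementary proof of the dimension estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Abstract. We give a short proof of a theorem of A.~Sukhov: the infinitesimal
symmetries of a nondegenerate flat second order system with first order
relations form a finite dimensional Lie algebra, and its dimension cannot
increase under a small involutive deformation. By comparing two coefficients
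of a cubic polynomial we show that the symmetries of the flat system have
degree at most $2m+1$, where $m$ is the number of dependent variables. The
rest is linear algebra. The corresponding estimate for real analytic Levi
nondegenerate CR manifolds of any codimension follows.

\section{Introduction}

Our aim is to give an elementary proof of the main theorem of A.~Sukhov's
paper \cite{Su}. It concerns the \emph{flat system}
\[
(\cS^0):\qquad u^1_{x_ix_j}=0,\quad i,j=1,\dots,n,\qquad
u^k_x=A_ku^1_x,\quad k=2,\dots,m,
\]
which is called \emph{nondegenerate} if the constant matrices
$A_1:=Id,A_2,\dots,A_m$ are linearly independent. The theorem
\cite[Theorems 6.1 and 6.5]{Su} says that in this case the algebra
$\Lie(\cS^0)$ of infinitesimal symmetries is finite dimensional, and that
\[
\dim\Lie(\cS^\varepsilon)\le\dim\Lie(\cS^0)
\]
for every involutive holomorphic deformation $(\cS^\varepsilon)$ and all small
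$\varepsilon$. Its interest for complex analysis is that it bounds the
dimension of the automorphism group of a real analytic Levi nondegenerate
manifold.

The original proof first shows that the symmetries of $(\cS^0)$ are rational,
by means of the separate rationality theorem. It then constructs the Lie
equations of $(\cS^\varepsilon)$ on the second jet space and studies their
symbols and prolongations. We need none of this. The solutions of $(\cS^0)$
are $u=c+B(x,p)$, where $B$ is bilinear and $p,c$ are parameters. A computation
of a few lines shows that the third derivative of a symmetry in any
$u$-direction of the form $B(a,b)$ vanishes. These directions span $\C^m$, and
a bound for the degree follows. The bound does not depend on $B$, so the
statement about deformations reduces to the semicontinuity of the rank of a
matrix.

Much of the setting is borrowed. Symmetries are described through the manifold
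of solutions, as in H.~Gaussier -- J.~Merker \cite{GaM}. The passage to terms
of lowest weight is the method of S.S.~Chern -- J.~Moser \cite{CM} and
V.~Beloshapka \cite{Be}, and semicontinuity of rank is also used in \cite{Su}.
For $n=m=1$ our computation is S.~Lie's classical one for the equation
$u''=0$. What we add is the observation that it applies unchanged to every
pair $(a,b)$, for any $B$, and that this alone gives finite dimensionality.
Other related work is discussed in Section 3 and after Theorem \ref{flat}.

Section 3 is needed only for the CR application. Section 6 is a supplement on
the case $m=2$.

\section{Generalities on systems and their symmetries}

All functions and vector fields are germs at the origin. For a vector $v$ we
write $v\partial_u=\sum v^k\partial/\partial u^k$, and likewise for the other
variables. As in \cite{Su}, symmetry groups are the local groups obtained by
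exponentiating vector fields, so statements about their dimension are
statements about Lie algebras.

\medskip
{\bf 2.1. Involutive systems.} Let $x\in\C^n$, $u\in\C^m$, and consider
\[
(\cS):\qquad u^1_{x_ix_j}=F_{ij}(x,u,u^1_x),\qquad
u^k_{x_i}=G^k_i(x,u,u^1_x),\quad k=2,\dots,m,
\]
with $F_{ij}(x,u,p)$ and $G^k_i(x,u,p)$ holomorphic. We put $G^1_i=p_i$. The
system is \emph{involutive} if it satisfies the Frobenius integrability
condition. Then for every small $(p,c)\in\C^n\times\C^m$ it has a unique
solution
\[
u=\Phi(x,p,c)\qquad\text{with}\qquad u(0)=c,\quad u^1_x(0)=p,
\]
and $\Phi$ is holomorphic. We call $\Phi$ the \emph{general solution}. The
algebra $\Lie(\cS)$ consists of the holomorphic vector fields in $(x,u)$ whose
local flows send graphs of solutions to graphs of solutions.

An \emph{involutive holomorphic deformation} of $(\cS^0)$ is a family
$(\cS^\varepsilon)$ of involutive systems whose right sides depend real
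analytically on a vector parameter $\varepsilon$, and which reduces to
$(\cS^0)$ at $\varepsilon=0$. The flat system is preserved by translations and
by adding any of its solutions to $u$. Hence nothing is lost by working at the
point $(x,u,p)=0$.

\medskip
{\bf 2.2. The manifold of solutions.} For any holomorphic $\C^m$-valued germ
$\Phi(x,p,c)$ with $\Phi(0)=0$, let $\g(\Phi)$ be the space of holomorphic
vector fields $Z=X+Y$ of the form
\[
X=\theta(x,u)\partial_x+\eta(x,u)\partial_u,\qquad
Y=\alpha(p,c)\partial_p+\gamma(p,c)\partial_c
\]
which are tangent to the manifold $\{u=\Phi(x,p,c)\}$. Tangency means that
\begin{equation}\label{tangent}
\eta-\Phi_x\theta=\Phi_c\gamma+\Phi_p\alpha
\qquad\text{for } u=\Phi(x,p,c).
\end{equation}

\begin{proposition}\label{split}
If $\Phi$ is the general solution of $(\cS)$, then $X+Y\mapsto X$ is an
isomorphism of $\g(\Phi)$ onto $\Lie(\cS)$.
\end{proposition}

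\begin{proof}
Let $X+Y\in\g(\Phi)$, and let $f_t$, $g_t$ be the flows of $X$, $Y$. By
tangency, $f_t$ sends the graph with parameter $(p,c)$ to the graph with
parameter $g_t(p,c)$. So $X$ is a symmetry. It determines $Y$, because
different parameters give different solutions.

Conversely, let $f_t$ be the flow of $X\in\Lie(\cS)$. By the implicit function
theorem, $f_t$ sends the graph of $\Phi(\cdot,p,c)$ to the graph of a function
$\Psi(t,\cdot,p,c)$, with $\Psi$ holomorphic in all its arguments. This
function is the solution with parameter $g_t(p,c):=(\Psi^1_x,\Psi)(t,0,p,c)$.
Thus $(f_t,g_t)$ is a holomorphic family of maps preserving $\{u=\Phi\}$ and
equal to the identity at $t=0$. Its derivative at $t=0$ is the required field
$X+Y$.
\end{proof}

{\bf 2.3. The bilinear model.} Give $x,p$ weight 1 and $u,c$ weight 2. Let
$B:\C^n\times\C^n\to\C^m$ be bilinear. We say that $\Phi$ has \emph{model}
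$B$ if
\[
\Phi=c+B(x,p)+\text{terms of weight}\ge3,
\]
and we write $\g_B$ for $\g(c+B(x,p))$.

A general solution takes this form after the change of coordinates
$(x,u)\mapsto(x,u-\Phi(x,0,0))$, which respects the splitting $Z=X+Y$. Indeed,
$\Phi(x,p,c)-\Phi(x,0,0)-c$ vanishes both for $x=0$ and for $(p,c)=0$, so its
only possible monomials of weight $\le2$ are the $x_ip_j$. Since
$\Phi^k_{x_i}(0,p,c)=G^k_i(0,c,p)$, the model of $(\cS)$ is
\begin{equation}\label{model}
B^k(x,p)=\sum_{i,j}\frac{\partial G^k_i}{\partial p_j}(0)\,x_ip_j,
\qquad k=1,\dots,m.
\end{equation}

\begin{definition}
The map $B$ is nondegenerate if its values span $\C^m$, and if
$B(a,\cdot)\ne0$ and $B(\cdot,a)\ne0$ for every $a\ne0$.
\end{definition}

These are three conditions of maximal rank, so nondegeneracy is an open
property. For the flat system, $B^k(x,p)={}^tx\,A_kp$ and the general solution
is exactly $c+B(x,p)$. Hence $\Lie(\cS^0)\cong\g_B$. Since $A_1=Id$, this $B$
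is nondegenerate precisely when the $A_k$ are linearly independent.

\section{Segre varieties and infinitesimal automorphisms}

In suitable coordinates $(z,w)\in\C^n\times\C^m$, a generic real analytic
submanifold $\cM$ of codimension $m$ is given near any of its points by
\[
w+\bar w=H(z,\bar z)+R(z,\bar z,w,\bar w).
\]
Here $H$ is bilinear, both terms on the right are $\R^m$-valued, and $R$ has
only terms of weight $\ge3$ when $z,w$ have weights $1,2$. Dropping $R$ gives
the quadric $\cM_{flat}$. We call $\cM$ \emph{Levi nondegenerate} if $H$ is
nondegenerate. The definition in \cite{Su} is more restrictive: it also asks
that some linear combination of the components of $H$ be a nondegenerate
scalar form. Let $\Lie(\cM)$ be the real Lie algebra of holomorphic vector
fields whose real parts are tangent to $\cM$.

The finite dimensionality of $\Lie(\cM)$ in higher codimension has several
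known proofs. N.~Tanaka \cite{Ta} uses prolongations of graded Lie algebras
and a finite type criterion. V.~Beloshapka \cite{Be} reduces the question to a
linear system with constant coefficients, to which he applies the exponential
representation theorem of Ehrenpreis and Palamodov. A.~Tumanov \cite{Tu1}
proves that automorphisms of quadrics are rational. M.S.~Baouendi --
P.~Ebenfelt -- L.P.~Rothschild \cite{BER} and D.~Zaitsev \cite{Za} propagate
jets along chains of Segre varieties. Their method covers much wider classes
of manifolds, and it was carried over to PDE systems in \cite{GaM}.

To place $\cM$ in the setting of Section 2, substitute $(x,u,p,-c)$ for
$(z,w,\bar z,\bar w)$ in its equation and solve for $u$. This gives the
complexification $N=\{u=\Phi(x,p,c)\}$, and the graphs of the functions
$\Phi(\cdot,p,c)$ are the Segre varieties of $\cM$. The linear part of $\Phi$
is $c$. Hence $R$ contributes only terms of weight $\ge3$, and $\Phi$ has
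model $H$.

Since the equation of $\cM$ is real, the antiholomorphic involution
$(x,u,p,c)\mapsto(\bar p,-\bar c,\bar x,-\bar u)$ preserves $N$. It exchanges
the two groups of variables, so it induces an antilinear involution of
$\g(\Phi)$. The fixed elements are those of the form $X+\bar X$. A holomorphic
function on $N$ which vanishes on $\cM$ is zero, so $X+\bar X$ is tangent to
$N$ if and only if it is tangent to $\cM$. Thus $\Lie(\cM)$ is a real form of
$\g(\Phi)$. We record the conclusion.

\begin{proposition}\label{real}
The Segre family $\Phi$ of $\cM$ has model $H$, and
$\dim_\R\Lie(\cM)=\dim_\C\g(\Phi)$.
\end{proposition}

\section{Perturbations of higher weight and their symmetries}

We say that $Z=X+Y$ has weight $k$ if $\theta,\alpha$ are weighted homogeneous
of weight $k+1$ and $\eta,\gamma$ are weighted homogeneous of weight $k+2$.
Every $Z$ is a sum of components $Z_k$ of weights $k\ge-2$.

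\begin{proposition}\label{lowest}
Let $\Phi$ have model $B$. Then the lowest nonzero component of any nonzero
$Z\in\g(\Phi)$ belongs to $\g_B$, and $\dim\g(\Phi)\le\dim\g_B$.
\end{proposition}

\begin{proof}
Let $V_k\subset\g(\Phi)$ consist of the fields with no components of weight
$<k$, and let $Z\in V_k$. Up to terms of higher weight, $\Phi$, $\Phi_x$,
$\Phi_p$, $\Phi_c$ equal $c+B(x,p)$, $B(\cdot,p)$, $B(x,\cdot)$, $Id$. So the
terms of weight $k+2$ in (\ref{tangent}) say exactly that $Z_k\in\g_B$.

Thus $Z\mapsto Z_k$ embeds $V_k/V_{k+1}$ in the space of elements of $\g_B$ of
weight $k$. Summing over the weights, we get $\dim(\g(\Phi)/V_k)\le\dim\g_B$
for all $k$. Since $\bigcap V_k=0$, any finite dimensional subspace of
$\g(\Phi)$ injects into $\g(\Phi)/V_k$ for large $k$, and the inequality
follows.
\end{proof}

\section{Flat systems and their deformations}

\begin{theorem}\label{flat}
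If $B$ is nondegenerate, then the coefficients of every field in $\g_B$ are
polynomials of degree at most $2m+1$.
\end{theorem}

\begin{proof}
Equation (\ref{tangent}) reads
\begin{equation}\label{q}
q_p(x,u):=\eta(x,u)-B(\theta(x,u),p)=\gamma(p,c)+B(x,\alpha(p,c)),
\end{equation}
where $c=u-B(x,p)$. Fix $a,b\in\C^n$ and a small $p$, and put
\[
D=a\partial_x+B(a,p)\partial_u,\qquad T=B(a,b)\partial_u,\qquad
h=B(\theta,b).
\]
The fields $D$ and $T$ on the $(x,u)$-space have constant coefficients, so
they commute. We have $Dc=0$, and the right side of (\ref{q}) is affine in $x$
for fixed $(p,c)$. Hence $D^2q_p=0$. The same identity with $p+sb$ in place of
$p$ is
\[
(D+sT)^2(q_p-sh)=0\qquad\text{for all small } s\in\C.
\]
The coefficients of $s^3$ and $s^2$ give
\begin{equation}\label{key}
T^2h=0,\qquad T^2q_p=2DTh,\qquad\text{and therefore}\qquad
T^3q_p=2DT^2h=0.
\end{equation}

Choose a basis of $\C^m$ consisting of values $B(a,b)$. By (\ref{key}), $q_p$
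has degree at most 2 in each coordinate of $u$ with respect to this basis. So
it has degree at most $2m$ in $u$. Now write $q_p$ in the variables $(x,c)$,
by substituting $u=c+B(x,p)$. It has degree at most $2m$ in $c$, and by
(\ref{q}) it is affine in $x$. Hence it is a polynomial of degree at most
$2m+1$ in $(x,c)$. The substitution is linear for fixed $p$, so the same holds
in $(x,u)$.

The bound therefore holds for $\eta=q_0$ and for $B(\theta,p)=q_0-q_p$, for
all small $p$. By nondegeneracy the linear forms $B^k(\cdot,p)$ span the dual
of $\C^n$, so it holds for $\theta$. Finally, (\ref{q}) keeps its form when we
exchange $(x,u,\theta,\eta)$ with $(p,c,\alpha,\gamma)$ and replace $B$ by
the nondegenerate map $(p,x)\mapsto-B(x,p)$. This gives the bound for $\alpha$
and $\gamma$.
\end{proof}

Remark. For $n=m=1$ and $p=0$, the first two equations in (\ref{key}) are
Lie's equations $\theta_{uu}=0$, $\eta_{uu}=2\theta_{xu}$. In that case $q$ is
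a function on the Heisenberg group annihilated by the squares of the two
generators, a situation treated by M.~Cowling -- F.~De~Mari -- A.~Kor\'anyi --
H.M.~Reimann \cite{CDKR}. G.~Antonelli -- E.~Le~Donne \cite{AL} prove a
general polynomiality theorem for functions of this kind on nilpotent groups.
For fields of weight 3 on a quadric, the identity $T^2h=0$ occurs in
\cite[Section 5]{Tu2}. We do not use these results.

\medskip
Sukhov's theorem now follows.

\begin{theorem}\label{main}
Let $(\cS^0)$ be a nondegenerate flat system. Then $\Lie(\cS^0)$ is finite
dimensional and consists of polynomial fields of degree at most $2m+1$. For
any involutive holomorphic deformation $(\cS^\varepsilon)$ and all small
$\varepsilon$,
\[
\dim\Lie(\cS^\varepsilon)\le\dim\Lie(\cS^0).
\]
\end{theorem}

\begin{proof}
Let $B_\varepsilon$ be the model of $(\cS^\varepsilon)$. Since
$\Lie(\cS^0)\cong\g_{B_0}$, the first assertion follows from Theorem
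\ref{flat}. By (\ref{model}), $B_\varepsilon\to B_0$ as $\varepsilon\to0$, so
$B_\varepsilon$ is nondegenerate for small $\varepsilon$. By Theorem
\ref{flat}, all these $\g_{B_\varepsilon}$ lie in one finite dimensional
space, that of the fields $X+Y$ of degree at most $2m+1$. In this space
(\ref{q}) is a finite system of linear equations whose matrix depends
polynomially on $B$. The rank of this matrix near $B_0$ is at least its rank
at $B_0$. Together with Propositions \ref{split} and \ref{lowest}, this gives
\[
\dim\Lie(\cS^\varepsilon)\le\dim\g_{B_\varepsilon}\le\dim\g_{B_0}
=\dim\Lie(\cS^0).\qedhere
\]
\end{proof}

The inequality also holds for fields on a connected neighborhood of the origin
in place of germs. Indeed, such a field is determined by its germ, while the
symmetries of $(\cS^0)$ are polynomial and satisfy (\ref{q}) everywhere.

\begin{corollary}\label{CR}
If $\cM$ is a generic real analytic Levi nondegenerate submanifold, then
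\[
\dim_\R\Lie(\cM)\le\dim_\C\g_H=\dim_\R\Lie(\cM_{flat})<\infty.
\]
\end{corollary}

\begin{proof}
Combine Propositions \ref{real} and \ref{lowest} with Theorem \ref{flat}.
\end{proof}

Suppose that $\cM$ is Levi nondegenerate in the sense of \cite{Su}. Then
linear changes of $u$, $c$ and $p$ make $H^1(x,p)=\sum x_ip_i$, and the Segre
family $u=c+H(x,p)$ of $\cM_{flat}$ becomes the general solution of a
nondegenerate flat system $(\cS^0)$. So the bound in Corollary \ref{CR} equals
$\dim_\C\Lie(\cS^0)$, which is the form it has in \cite[Corollary 6.6]{Su}.

\begin{corollary}\label{jets}
Let $\Phi$ have a nondegenerate model $B$, and suppose that $\deg X\le d$ for
all $X+Y\in\g_B$, as is the case for $d=2m+1$. Then every $X+Y\in\g(\Phi)$ is
determined by the $d$-jet of $X$ at the origin.
\end{corollary}

\begin{proof}
Suppose that $X+Y\ne0$ and that this jet vanishes. Let $X_k+Y_k\in\g_B$ be the
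lowest nonzero component. The monomials of $X_k$ occur in $X$ and have degree
at most $d$, so $X_k=0$. By (\ref{q}) the coefficients of $Y_k$ then satisfy
$\gamma+B(x,\alpha)\equiv0$. Nondegeneracy gives $Y_k=0$, a contradiction.
\end{proof}

\section{Flat systems, case $m=2$}

For $n=m=2$, Sukhov \cite[Section 7]{Su} writes out the Lie equations and
finds that symmetries are determined by their 2-jets. The identities
(\ref{key}) give this for every $n$. For CR manifolds the corresponding
results are known, see L.~Blanc-Centi -- F.~Meylan \cite{BM} and A.~Tumanov
\cite[Sections 6 and 7]{Tu2}.

\begin{proposition}\label{two}
Let $B$ be nondegenerate, and let $B(a,\cdot):\C^n\to\C^m$ be onto for some
$a$. Then $\deg X\le2$ for all $X+Y\in\g_B$.
\end{proposition}

\begin{proof}
With the two groups of variables exchanged, (\ref{key}) gives
$T^2B(a,\alpha)=0$ and $T^3\gamma=0$ for $T=B(a,b)\partial_c$. If $B(a,\cdot)$
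is onto, $T$ is an arbitrary constant field in $c$. So $\gamma$ has degree at
most 2 in $c$, and $B(a,\alpha)$ is affine in $c$. Such vectors $a$ form a
nonempty open set, so by nondegeneracy $\alpha$ is affine in $c$. Hence the
right side of (\ref{q}) has degree at most 2 in $(x,c)$, and we finish as in
Theorem \ref{flat}.
\end{proof}

\begin{corollary}
Let $m=2$ in Theorem \ref{main}. For small $\varepsilon$, every element of
$\Lie(\cS^\varepsilon)$ is determined by its 2-jet at the origin.
\end{corollary}

\begin{proof}
Since $A_2$ is not scalar, $a$ and ${}^tA_2a$ are linearly independent for
some $a$. Then $B_0(a,\cdot)$ is onto, and so is $B_\varepsilon(a,\cdot)$ for
small $\varepsilon$. Apply Proposition \ref{two} and Corollary \ref{jets}.
\end{proof}

We close with a comment on the number $2m+1$, which we have not tried to
optimize. For Levi nondegenerate CR manifolds, jets of order $m+1$ are known
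to suffice \cite{BER}. On the other hand, the examples of J.~Gregorovi\v c --
F.~Meylan \cite{GrM} show that no bound independent of $m$ is possible in
Theorem \ref{flat}. The dimension estimates of Theorem \ref{main} and
Corollary \ref{CR} do not depend on which bound is used.

\begin{thebibliography}{99}
\footnotesize

\bibitem{AL} G.~Antonelli, E.~Le~Donne, {\it Polynomial and horizontally
polynomial functions on Lie groups}, arXiv:2011.13665.

\bibitem{BER} M.S.~Baouendi, P.~Ebenfelt, L.P.~Rothschild, {\it Rational
dependence of smooth and analytic CR mappings on their jets}, Math. Ann.
{\bf 315} (1999), 205--249.

\bibitem{Be} V.K.~Beloshapka, {\it Finite-dimensionality of the group of
automorphisms of a real analytic surface}, Izv. Akad. Nauk SSSR Ser. Mat.
{\bf 52} (1988), 437--442.

\bibitem{BM} L.~Blanc-Centi, F.~Meylan, {\it Chern--Moser operators and
weighted jet determination problems in higher codimension}, arXiv:1712.00295.

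\bibitem{CM} S.S.~Chern, J.K.~Moser, {\it Real hypersurfaces in complex
manifolds}, Acta Math. {\bf 133} (1974), 219--271.

\bibitem{CDKR} M.~Cowling, F.~De~Mari, A.~Kor\'anyi, H.M.~Reimann,
{\it Contact and conformal maps on Iwasawa $N$ groups}, Rend. Lincei Mat.
Appl. {\bf 13} (2002), 219--232.

\bibitem{GaM} H.~Gaussier, J.~Merker, {\it Symmetries of partial differential
equations}, arXiv:math/0404246.

\bibitem{GrM} J.~Gregorovi\v c, F.~Meylan, {\it Construction of
counterexamples to the 2-jet determination Chern--Moser theorem in higher
codimension}, Math. Res. Lett. {\bf 29} (2022), 399--420.

\bibitem{Su} A.~Sukhov, {\it Segre varieties, CR geometry and Lie symmetries
of second order PDE systems}, arXiv:math/0002163.

\bibitem{Ta} N.~Tanaka, {\it On differential systems, graded Lie algebras and
pseudo-groups}, J. Math. Kyoto Univ. {\bf 10} (1970), 1--82.

\bibitem{Tu1} A.~Tumanov, {\it Finite-dimensionality of the group of CR
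automorphisms of a standard CR manifold, and proper holomorphic mappings of
Siegel domains}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 52} (1988), 651--659.

\bibitem{Tu2} A.~Tumanov, {\it Infinitesimal automorphisms of quadrics and
second jet determination for CR mappings}, arXiv:2207.05307.

\bibitem{Za} D.~Zaitsev, {\it Germs of local automorphisms of real-analytic CR
structures and analytic dependence on $k$-jets}, Math. Res. Lett. {\bf 4}
(1997), 823--842.

\end{thebibliography}
\end{document}
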